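\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}
\usepackage[colorlinks=true]{hyperref}

\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Gal}{Gal}
\newcommand{\Z}{\mathbf{Z}}
\newcommand{\C}{\mathbf{C}}
\newcommand{\OO}{\mathscr{O}}
\newcommand{\s}{\mathfrak{S}}
\newcommand{\m}{\mathfrak{M}}
\newcommand{\scrM}{\mathscr{M}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\uM}{\underline{M}}
\newcommand{\f}{\mathbf{f}}
\newcommand{\cris}{\mathrm{cris}}
\newcommand{\dR}{\mathrm{dR}}
\newcommand{\et}{\textup{\'et}}
\newcommand{\Ainf}{A_{\mathrm{inf}}}
\newcommand{\Acris}{A_{\mathrm{cris}}}
\newcommand{\Cinf}{C_{\mathrm{inf}}}
\newcommand{\Lotimes}{\otimes^{\mathbb L}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
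\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[The Cais--Liu formula via Gauss valuations]{The Cais--Liu formula for
Breuil--Kisin modules via Gauss valuations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary: 14F30; Secondary: 11F80}
\keywords{Breuil--Kisin modules, crystalline cohomology}

\begin{document}

\begin{abstract}
Cais and Liu expressed the Breuil--Kisin module of the $i$-th \'etale
cohomology of a smooth proper $p$-adic formal scheme as a Frobenius limit of
crystalline cohomology groups, for $p>2$ and $i<p-1$, provided that the special
fiber has no crystalline torsion in degrees $i$ and $i+1$. We give a short
proof of their theorem. The limit is computed by summing a geometric series of
Gauss valuations, and its terms are identified by counting dimensions and
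intersecting subrings of $B_{\cris}$.
\end{abstract}

\maketitle

\section{Introduction}\label{Intro}

Fix a perfect field $k$ of characteristic $p>2$, put $W:=W(k)$ and
$F:=W[1/p]$, and let $K/F$ be totally ramified of degree $e$. Let $\X$ be a
smooth proper formal $\OO_K$-scheme with generic fiber $X$. Kisin's theory
\cite{Kisin} encodes the Galois lattice
$T:=H^i_{\et}(X_{\overline K},\Z_p)/\mathrm{tors}$ in a free module $M$ over
$\s:=W[\![u]\!]$ with a Frobenius and a filtration. We normalize $M$ as in
\cite{CL}: it is the Frobenius pullback of the module that Kisin's
contravariant construction attaches to the dual $T^\vee$
(see \S\ref{Galois}).

There are several ways to find $M$ in the cohomology of $\X$. B\"ar \cite{Bar}
obtained its scalar extension to the open unit disk, and Bhatt, Morrow, and
Scholze \cite{BMS} its scalar extension to $\Ainf$. Cais and Liu \cite{CL} then
gave a formula for $M$ itself that involves only crystalline cohomology. Since
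then, cohomology theories over $\s$ have been constructed in \cite{BMS2} and
\cite{BS}, and Li and Liu \cite{LL} have compared them, filtrations included,
with crystalline cohomology. That work offers another approach to the
individual groups in the Cais--Liu formula. For the passage to the limit, the
only argument we know of is the original one. This paper shortens both steps,
without using the newer theories.

To state the formula, choose a uniformizer $\pi_0$ of $K$ and elements
$\pi_n\in\overline K$ with $\pi_{n+1}^p=\pi_n$, and put $K_n:=K(\pi_n)$. The
rings $\s_n:=W[\![u_n]\!]$ form a tower via $u_n=u_{n+1}^p$, with $u_0=u$.
Let $\varphi$ act by the Witt vector Frobenius on $W$ and by
$u_n\mapsto u_n^p$, so that it maps $\s_{n+1}$ bijectively to $\s_n$. Let
$E\in W[u]$ be the minimal polynomial of $\pi_0$, scaled so that $E(0)=p$. Let
$S_n$ be the $p$-adic completion of $\s_n[E^m/m!:m\ge1]$, and set $S:=S_0$.
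Put
\[
z_0:=1,\qquad z_n:=E\,\varphi^{-1}(E)\cdots\varphi^{1-n}(E),
\qquad\text{so that}\qquad \varphi(z_{n+1})=\varphi(E)z_n .
\]

Write $\scrM_n:=H^i_{\cris}(\X_{\OO_{K_n}/p}/S_n)$. The Berthelot--Ogus
isomorphisms and Taylor expansion at $u_n=\pi_n$ give maps
\[
\scrM_n\longrightarrow\scrM_n[1/p]\simeq S_n[1/p]\otimes_W H^i_{\cris}(\X_k/W)
\longrightarrow K_n[\![u_n-\pi_n]\!]\otimes_K H^i_{\dR}(X/K).
\]
For $j\le i$, let $\Fil^j\scrM_n$ be the preimage of
\begin{equation}\label{Hodge}
\sum_{m\ge0}(u_n-\pi_n)^mK_n[\![u_n-\pi_n]\!]\otimes_K\Fil^{j-m}H^i_{\dR}(X/K).
\end{equation}
Following the convention of \cite{CL} for modules of height $i$, we put
$\Fil^j\scrM_n:=0$ for $j>i$. (Conventions are compared in
\S\ref{conventions}.) Set
$\Fil^0(\scrM_n[z_n^{-1}]):=\sum_jz_n^{-j}\Fil^j\scrM_n$ and
\begin{equation}\label{limit}
\uM^i(\X):=\bigl\{\{\xi_n\}_{n\ge0}\ :\ \xi_n\in\Fil^0(\scrM_n[z_n^{-1}]),\quad
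\varphi(\xi_{n+1})=\xi_n\bigr\}.
\end{equation}
The equations are read after inverting $\varphi(E)$, which is $p$ times a unit
of $S$. An element $g\in\s$ acts on the $n$-th term through $\varphi^{-n}(g)$,
Frobenius acts termwise, and $\Fil^j\uM^i(\X)$ is defined by the condition
$\xi_0\in\Fil^j\scrM_0$.

\begin{theorem}[{Cais--Liu \cite[Theorem 1.1]{CL}}]\label{Main}
Suppose that $0\le i<p-1$ and that $H^i_{\cris}(\X_k/W)$ and
$H^{i+1}_{\cris}(\X_k/W)$ have no torsion. Then there is a natural $\s$-linear
isomorphism $\uM^i(\X)\simeq M$ respecting Frobenius and filtrations.
\end{theorem}

As in \cite{CL}, we prove separately that $\scrM_n=S_n\otimes_\s M$ and that
the limit of the modules $S_n\otimes_\s M$ is $M$.

For the limit (\S\S\ref{Rings}--\ref{BK}), we view the coordinates of
$z_n^i\xi_n$ as analytic functions, bounded by $1$ on a small disk. Each use of
the relation $\varphi(\xi_{n+1})=\xi_n$ enlarges the disk, at the cost of one
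division by $E^i$. The total loss of valuation is
\[
\frac{i}{p-1}\Bigl(1+\frac1p+\frac1{p^2}+\cdots\Bigr)
\le\frac{p(p-2)}{(p-1)^2}<1 .
\]
The coefficients lie in the unramified field $F$, so they must be integral.
This one estimate replaces the three inductions on the divided power filtration
in \cite[\S\S2--3]{CL}, the auxiliary rings $\s_n[\![E^p/p]\!]$, and the
separate argument needed there to cancel a factor of $p$. Enlarging a disk by
Frobenius is an idea of Dwork. The closest use of it that we know is by Caruso
and Lubicz \cite[\S1.3]{CarusoLubicz}, who descend morphisms of Breuil--Kisin
modules from a smaller disk to $\s$.

For the cohomological step (\S\S\ref{Galois}--\ref{Cris}), the torsion
hypothesis forces two differentials of a minimal complex to vanish. Freeness
and base change follow at once, over $S$ and $\Ainf$ alike. All the modules
then lie in $B_{\cris}\otimes T$, where we compare their bases. This replaces
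the homological algebra over $\Ainf$ and the faithfully flat descent of
\cite[\S5]{CL}.

Apart from standard facts about crystalline cohomology and period rings, we
quote only Kisin's construction and the comparison theorems of \cite{BMS}. Both
are also inputs to \cite{CL}. We use no result of \cite{CL}, and we do not need
three further inputs of that paper: the structure theory of Breuil modules
\cite{CarusoLiu}, the classification of strongly divisible lattices
\cite{Liu}, and Fargues' classification of Breuil--Kisin--Fargues modules.

\section{Ring-theoretic estimates}\label{Rings}

Put $e_n:=ep^n$ and normalize $v_p$ by $v_p(p)=1$. Up to a unit of $W$, the
element $E$ is an Eisenstein polynomial of degree $e_n$ in $u_n$. Its roots are
the conjugates of $\pi_n$ over $F$, and they have valuation $1/e_n$. We use the
usual description of $S_n$ as a subring of $F[\![u_n]\!]$:
\[
S_n=\Bigl\{\sum_{m\ge0}a_m\frac{u_n^m}{\lfloor m/e_n\rfloor!}\ :\
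a_m\in W,\ a_m\to0\Bigr\}.
\]
Both $E$ and $z_n$ are units of $F[\![u_n]\!]$.

For real $t>0$ and a series $g=\sum a_mu_n^m$ with coefficients in a finite
extension of $F$, define the Gauss valuation
\[
v_t(g):=\inf_m\bigl(v_p(a_m)+tm/e_n\bigr)\in[-\infty,+\infty].
\]
For a vector we take the minimum over its entries. The definition and the bound
$v_p(q!)\le q/(p-1)$ give
\begin{equation}\label{rules}
v_t(\varphi(g))=v_{pt}(g),\qquad
v_t(hg)\ge v_t(g)\ \text{ for }h\in\s_n,\qquad
v_{1/(p-1)}\ge0\ \text{ on }S_n .
\end{equation}
If $t<1$ and $v_t(g)>-\infty$, then $g$ converges on the disk
$v_p(u_n)>t/e_n$, which contains the roots of $E$. So $g$ has an order of
vanishing at $\pi_n$, which does not depend on $t$. Since $p>2$, this applies
to every $g\in S_n$.

\begin{lemma}\label{division}
Let $0<t<1$. If $y\in F[\![u_n]\!]$ satisfies $v_t(y)>-\infty$ and vanishes to
order at least $r$ at $\pi_n$, then $v_t(y/E^r)\ge v_t(y)-rt$.
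\end{lemma}

\begin{proof}
Suppose that $g=\sum a_lu_n^l$ has $v_t(g)>-\infty$ and vanishes at a root
$\alpha$ of $E$. The coefficient of $u_n^m$ in $g/(u_n-\alpha)$ is then
$\sum_{l>m}a_l\alpha^{l-m-1}$. As $v_p(\alpha)>t/e_n$, we get
$v_t(g/(u_n-\alpha))\ge v_t(g)-t/e_n$. By Galois conjugation, $y$ vanishes to
order at least $r$ at every root of $E$. We may therefore divide it by the
$re_n$ linear factors of $E^r$ one at a time.
\end{proof}

\begin{proposition}\label{key}
Let $0\le r<p-1$ and let $\Phi$ be a $d\times d$ matrix over $\s$. Suppose
given vectors $x_n\in F[\![u_n]\!]^d$ such that, for every $n\ge1$,
\begin{enumerate}
\item $E^rx_n$ lies in $S_n^d$ and vanishes to order at least $r$ at $\pi_n$;
\item $E^rx_n=\Phi\,\varphi(x_{n+1})$.
\end{enumerate}
Then $x_n\in\s_n^d$ for every $n\ge1$.
\end{proposition}

\begin{proof}
Put $t_j:=p^{-j}/(p-1)$. We claim that
\[
v_{t_j}(x_n)\ge-r(t_0+\cdots+t_j)\qquad\text{for all $j\ge0$ and $n\ge1$.}
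\]
Indeed, \eqref{rules} and the hypotheses give
\[
v_{t_0}(E^rx_n)\ge0\qquad\text{and}\qquad
v_{t_{j+1}}(E^rx_n)\ge v_{t_j}(x_{n+1}),
\]
so the claim follows by induction on $j$ from Lemma \ref{division}, applied to
the entries of $E^rx_n$. Now fix a coefficient $a$ of an entry of $x_n$ and let
$j\to\infty$. We obtain
\begin{equation}\label{bound}
v_p(a)\ge-\frac{rp}{(p-1)^2}.
\end{equation}
The right side exceeds $-1$ because $r\le p-2$. As $a\in F$, this forces
$a\in W$.
\end{proof}

\section{Breuil--Kisin modules as Frobenius limits}\label{BK}

\begin{definition}
A \emph{Breuil--Kisin module of height $r$} is a finite free $\s$-module $\m$
with a semilinear map $\varphi:\m\to\m$ such that the submodule
$M:=\s\cdot\varphi(\m)$ contains $E^r\m$. The associated \emph{filtered}
Breuil--Kisin module is $M\simeq\varphi^*\m$, with the restriction of $\varphi$
and the filtration $\Fil^jM:=M\cap E^j\m$ for $j\le r$ and $\Fil^jM:=0$ for
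$j>r$.
\end{definition}

Fix such an $\m$ and a basis $\f=(f_1,\dots,f_d)$ of it, and write
$\varphi(\f)=\f\Phi$. Then $\f\Phi$ is a basis of $M$, and
$\Psi:=E^r\Phi^{-1}$ has entries in $\s$. We work inside the modules
$F[\![u_n]\!]\otimes_\s\m$, on which $\varphi$ is injective because
$\det\Phi\ne0$.

Write $S_nM$ for the submodule $S_n\otimes_\s M$. For $j\le r$, let
$\Fil^j(S_nM)$ consist of the elements of $S_nM$ whose coordinates
\emph{with respect to $\f$} vanish to order at least $j$ at $\pi_n$. For $j>r$
put $\Fil^j(S_nM):=0$. Let $\uM$ be defined as in \eqref{limit}, with $S_nM$ in
place of $\scrM_n$.

\begin{theorem}\label{algebra}
If $0\le r<p-1$, then $\{\xi_n\}\mapsto\xi_0$ is an isomorphism $\uM\to M$ of
filtered $\varphi$-modules over $\s$.
\end{theorem}

\begin{proof}
Let $n\ge1$. Since $E$ divides $z_n$, we have
$\Fil^0(S_nM[z_n^{-1}])=z_n^{-r}\Fil^r(S_nM)$. Any element $\xi_n$ of
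$F[\![u_n]\!]\otimes_\s\m$ can be written uniquely as
\[
\xi_n=z_n^{-r}\,\f\,E^rx_n\qquad\text{with }x_n\in F[\![u_n]\!]^d .
\]
As $\varphi(z_{n+1}/E)=z_n$, the equations $\varphi(\xi_{n+1})=\xi_n$ become
\begin{equation}\label{recursion}
\xi_0=\f\Phi\,\varphi(x_1)\qquad\text{and}\qquad
E^rx_n=\Phi\,\varphi(x_{n+1})\quad(n\ge1).
\end{equation}
If $\{\xi_n\}\in\uM$, then Proposition \ref{key} applies. It gives
$x_1\in\s_1^d$, and hence $\xi_0\in M$.

Conversely, let $\xi_0=\f\Phi w\in M$ with $w\in\s^d$. As in \cite{CL}, we
solve \eqref{recursion} by setting $x_1:=\varphi^{-1}(w)$ and
$x_{n+1}:=\varphi^{-1}(\Psi x_n)$. Then $x_n\in\s_n^d$, so for $n\ge 1$
\begin{equation}\label{lifts}
z_n^r\xi_n\in\s_n\cdot E^r\m=\s_n\cdot\Fil^rM\subseteq\Fil^r(S_nM),
\end{equation}
and $\{\xi_n\}\in\uM$.

Since $\varphi$ is injective, a $\varphi$-compatible sequence is determined by
its initial term. So our map, which is visibly $\s$-linear, is bijective. For
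the same reason, $\{\varphi(\xi_n)\}$ is the element of $\uM$ lying over
$\varphi(\xi_0)\in M$. Finally, an element of $\s$ vanishes to order at least
$j\ge 0$ at $\pi_0$ exactly when it lies in $E^j\s$. Hence
$M\cap\Fil^j(SM)=\Fil^jM$, and the filtrations agree.
\end{proof}

\section{Galois lattices and period rings}\label{Galois}

Let $\C$ be the completion of $\overline K$, and let $\Ainf:=W(\OO_\C^\flat)$,
with its usual surjection $\theta$ onto $\OO_\C$. Put $\mu:=[\varepsilon]-1$,
where $\varepsilon=(1,\zeta_p,\zeta_{p^2},\dots)$ is a compatible system of
primitive roots of unity. We regard $\Acris$, $B_{\cris}^+=\Acris[1/p]$ and
$B_{\cris}=\Acris[1/\mu]$ as subrings of the field $B_{\dR}$.

Sending $u_n$ to $[(\pi_n,\pi_{n+1},\dots)]$ gives $\varphi$-equivariant
embeddings $\s_n\subseteq\Ainf$ and $S_n\subseteq\Acris$. The element
$u_n-\pi_n$ becomes a uniformizer of $B_{\dR}^+$, so
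$K_n[\![u_n-\pi_n]\!]\subseteq B_{\dR}^+$. The map $S_n\to B_{\dR}^+$ is then
Taylor expansion at $\pi_n$: this is clear on polynomials, and follows in
general by continuity modulo each $\Fil^jB_{\dR}$.

\begin{lemma}\label{intersect}
We have $\Ainf[1/\mu]\cap B_{\cris}^+=\Ainf$ and $S[1/p]\cap\Acris=S$.
\end{lemma}

\begin{proof}
Recall that $\mu\Ainf$ is the intersection of the kernels of the maps
$\theta\circ\varphi^n$ on $\Ainf$, for $n\ge0$ (\cite[5.1.3]{Fontaine} or
\cite[Lemma 3.23]{BMS}). These maps extend to $B_{\cris}^+$. So if
$x\in B_{\cris}^+$ and $\mu^mx\in\Ainf$ with $m\ge1$, they all kill $\mu^mx$,
and $\mu^{m-1}x\in\Ainf$. The first equality follows by induction on $m$.

The second equality says that $S/p\to\Acris/p$ is injective. Both rings are
divided power envelopes of the nonzerodivisor $E$ in characteristic $p$. They
are therefore free on the same elements $E^{pm}/(pm)!$, $m\ge0$, over
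$k[u]/(u^{ep})$ and $\OO_\C^\flat/(u^{ep})$ respectively. The first of these
base rings injects into the second.
\end{proof}

Let $T$ be any $\Gal(\overline K/K)$-stable lattice in a crystalline
representation $V$. Put $D:=(B_{\cris}\otimes V)^{\Gal(\overline K/K)}$, and
suppose that the filtration on $D_K:=K\otimes_FD$ has its jumps in $[0,r]$.
Kisin functorially constructs a Breuil--Kisin module $\m$ of height $r$,
together with an identification $\Hom_{\s,\varphi}(\m,\Ainf)=T^\vee$ that is
equivariant for $\Gal(\overline K/\bigcup_nK_n)$. The associated filtered
module is the module $M$ of \S\ref{Intro}. We need two standard properties of
the construction, valid for every $r$.

\begin{theorem}[Kisin]\label{kisin}
The evaluation map $\m\to\Ainf\otimes_{\Z_p}T$ is a $\varphi$-equivariant
embedding. Inside $B_{\cris}\otimes V$ it induces identifications
\begin{enumerate}
\item $\Ainf[1/\mu]\otimes_\s M=\Ainf[1/\mu]\otimes_{\Z_p}T$;
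\item $S[1/p]\otimes_\s M=S[1/p]\otimes_FD$.
\end{enumerate}
\end{theorem}

For the construction see \cite[1.3.15, 2.1.5, 2.1.12, 2.1.15]{Kisin}, and for
(1) see \cite[Theorem 4.4 and Lemma 4.26]{BMS}. Property (2) records how $\m$
is built from $D$: see \cite[Lemma 1.2.6]{Kisin} or \cite[\S3.2]{Liu} for the
isomorphism, and the proof of \cite[Proposition 2.1.5]{Kisin} for its
compatibility with the two embeddings.

\begin{lemma}\label{filtration}
Let $j\le r$. An element of $S_nM\subseteq S_n[1/p]\otimes_FD$ lies in
$\Fil^j(S_nM)$ if and only if its Taylor expansion lies in
$\sum_{m\ge0}(u_n-\pi_n)^mK_n[\![u_n-\pi_n]\!]\otimes_K\Fil^{j-m}D_K$.
\end{lemma}

\begin{proof}
Let $P$ be the matrix over $\Ainf$ expressing $\f$ in a basis of $T$. Then
$\varphi(P)$ expresses the basis $\varphi(\f)$ of $M$. By Theorem
\ref{kisin}(1), $\det P$ therefore divides a power of $\varphi^{-1}(\mu)$,
which is a unit of $B_{\dR}^+$ since $\theta(\varphi^{-1}(\mu))=\zeta_p-1$.
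Thus $\f$ is a basis of $B_{\dR}^+\otimes V$, and the first condition says that
the element lies in $(\Fil^jB_{\dR})\otimes V$.

In a basis of $D_K$ adapted to its filtration, one sees that the second
condition says that the element lies in $\Fil^j(B_{\dR}\otimes_KD_K)$. These
two subspaces are equal because $V$ is de Rham.
\end{proof}

\section{Crystalline cohomology}\label{Cris}

We return to $\X$ and take $T=H^i_{\et}(X_{\overline K},\Z_p)/\mathrm{tors}$,
of rank $d$. For $(R,\overline R)$ equal to $(S_n,\OO_{K_n}/p)$ or
$(\Acris,\OO_\C/p)$, put $C_R:=R\Gamma_{\cris}(\X_{\overline R}/R)$. We use the
following general facts. They hold in every degree and with no assumption on
torsion, and all the isomorphisms in them are natural and $\varphi$-equivariant.

\begin{enumerate}
\item[(a)] The complex $C_S$ is perfect, and $C_R\simeq C_S\Lotimes_SR$. See
\cite[\S1.11]{Beilinson} or \cite[Tags 07MU, 07MX]{Stacks} for the statements
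modulo $p^m$, and \cite[Tag 09AW]{Stacks} for the passage to the limit.

\item[(b)] There are Berthelot--Ogus isomorphisms
\[
R[1/p]\otimes_WH^i_{\cris}(\X_k/W)\simeq H^i(C_R)[1/p],
\]
compatible with change of $R$; see \cite[\S2]{BO}, \cite[\S1.13]{Beilinson} and
\cite[Proposition 13.21]{BMS}. For $R=S_n$ they are the ones used in
\S\ref{Intro}. The compatibility holds because one recipe defines them all. For
$p^m\ge e$, the $m$-th relative Frobenius of $\X_{\overline R}$ has target
$\X_k^{(p^m)}\otimes_k\overline R$. One composes the pullback along this map
with the inverse of the pullback along $\X_k\to\X_k^{(p^m)}$.

\item[(c)] By \cite[Theorem 1.8]{BMS}, there is a perfect complex $\Cinf$ over
$\Ainf$ whose derived base changes to $W(\overline k)$, $\Acris$ and
$\Ainf[1/\mu]$ are, respectively,
\[
R\Gamma_{\cris}(\X_k/W)\otimes_WW(\overline k),\qquad C_{\Acris},\qquad
R\Gamma_{\et}(X_{\overline K},\Z_p)\otimes_{\Z_p}\Ainf[1/\mu].
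\]

\item[(d)] By \cite[Theorem 1.1(i)]{BMS}, the isomorphism
$B_{\cris}\otimes_WH^i_{\cris}(\X_k/W)\simeq B_{\cris}\otimes V$ obtained by
combining (b) and (c) respects Galois actions and filtrations. Thus $V$ is
crystalline, $D=H^i_{\cris}(\X_k/W)[1/p]$, and $D_K=H^i_{\dR}(X/K)$ with its
Hodge filtration. In particular, \S\ref{Galois} applies with $r=i$.
\end{enumerate}

The torsion hypothesis enters through a familiar form of Grauert's theorem
(compare \cite[\S5]{Mumford}).

\begin{lemma}\label{minimal}
Let $R$ be a local subring of a field $L$, let $\kappa$ be an extension of its
residue field, and let $C$ be a perfect complex over $R$. Suppose that
$H^i(C\Lotimes_R\kappa)$ and $H^i(C\Lotimes_RL)$ both have dimension $d$. Then
$H^i(C)$ is free of rank $d$, and $H^i(C)\otimes_RR'=H^i(C\Lotimes_RR')$ for
every $R$-algebra $R'$.
\end{lemma}

\begin{proof}
Represent $C$ by a bounded complex of finite free modules. If the matrix of a
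differential has a unit entry, we can split off a summand
$R\xrightarrow{\sim}R$. So we may assume that all differentials vanish over
$\kappa$, and then $C^i$ has rank $d$. The hypothesis over $L$ now forces the
differentials entering and leaving $C^i$ to vanish over $L$, and hence over
$R$.
\end{proof}

\begin{proposition}\label{cohomology}
Suppose that $H^i_{\cris}(\X_k/W)$ and $H^{i+1}_{\cris}(\X_k/W)$ have no
torsion. Then for every $n\ge0$, the $\varphi$-equivariant map
$\scrM_n\to H^i(C_{\Acris})\to B_{\cris}\otimes V$ is injective with image
$S_nM$, and it carries $\Fil^j\scrM_n$ onto $\Fil^j(S_nM)$ for all $j$.
\end{proposition}

\begin{proof}
By (c), (d) and the universal coefficient theorem, the hypothesis gives
\[
\dim H^i(\Cinf\Lotimes\overline k)=d=\dim H^i(\Cinf\Lotimes B_{\dR}).
\]
Both base changes factor through $\Acris$, over which $\Cinf$ and $C_S$ become
isomorphic. So the same equalities hold for $C_S$. The rings $\Ainf$ and $S$
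are local, and Lemma \ref{minimal} applies to both complexes. It shows that
$H:=H^i(\Cinf)$ and $\scrM_0$ are free of rank $d$, and together with (a) and
(c) it gives
\[
\scrM_n=S_n\otimes_S\scrM_0,\qquad
\Acris\otimes_S\scrM_0=\Acris\otimes_{\Ainf}H,\qquad
H[1/\mu]=\Ainf[1/\mu]\otimes_{\Z_p}T .
\]
(\'Etale torsion contributes nothing to the last term, since $H$ is free.) In
particular, these modules embed in $B_{\cris}\otimes V$, and a basis of any of
$\scrM_0$, $H$, $M$ is a $B_{\cris}$-basis of that module. By (b), (d) and
Theorem \ref{kisin}(2),
\begin{equation}\label{rational}
S[1/p]\,\scrM_0=S[1/p]\otimes_FD=S[1/p]\,M .
\end{equation}

Consider the matrix relating a basis of $M$ to a basis of $H$. It is invertible
over $\Ainf[1/\mu]$ by Theorem \ref{kisin}(1), and over $B_{\cris}^+$ by
\eqref{rational}. By Lemma \ref{intersect} it is invertible over $\Ainf$, so
$H=\Ainf M$.

Next consider the matrix relating a basis of $M$ to a basis of $\scrM_0$. It is
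invertible over $\Acris$ by what we have just shown, and over $S[1/p]$ by
\eqref{rational}. By Lemma \ref{intersect} it is invertible over $S$. Hence
$\scrM_0=SM$ and $\scrM_n=S_nM$. The assertion about filtrations is Lemma
\ref{filtration}.
\end{proof}

\begin{proof}[Proof of Theorem $\ref{Main}$]
Proposition \ref{cohomology} identifies the tower of filtered $\varphi$-modules
$\scrM_n$ with the tower $S_nM$, and hence $\uM^i(\X)$ with $\uM$. Now apply
Theorem \ref{algebra} with $r=i$. The resulting isomorphism sends $\{\xi_n\}$
to the image of $\xi_0$ in $B_{\cris}\otimes V$, so it is natural in $\X$.
\end{proof}

\begin{remark}
The equality $H=\Ainf M$ is due to Bhatt, Morrow, and Scholze, and the first
half of Lemma \ref{intersect} is a variant of the argument in
\cite[Remark 4.29]{BMS}. For $i<p-1$, the equality $\scrM_0=SM$ is proved in
\cite[\S5]{CL}; see also \cite{Faltings} and \cite{LL}.
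\end{remark}

\section{Further remarks}

\subsection{Conventions for the filtration}\label{conventions}
In \cite{CL}, the filtration on $\scrM_0[1/p]=S[1/p]\otimes_FD$ is given by
Breuil's recursion \cite{Breuil}: $\Fil^0$ is everything, and $x\in\Fil^j$ if
and only if $x(\pi_0)\in\Fil^jD_K$ and $u\,dx/du\in\Fil^{j-1}$. Write
$x=\sum_m(u-\pi_0)^mx_m$ with $x_m\in D_K$. Since $u$ is a unit of
$K[\![u-\pi_0]\!]$, induction on $j$ turns this condition into
$x_m\in\Fil^{j-m}D_K$ for all $m$, which is \eqref{Hodge}. By Proposition
\ref{cohomology}, for $j\le i$ we also have
$\Fil^j\scrM_0=\{x\in\scrM_0:E^{i-j}x\in\Fil^i\scrM_0\}$, as in
\cite[\S3]{CL}.

In that section of \cite{CL}, the module at level $n$ carries the possibly
smaller filtration $S_n\cdot\Fil^j\scrM_0$. This gives the same limit, because
by \eqref{lifts} every element of $\uM^i(\X)$ already satisfies
$z_n^i\xi_n\in\s_n\cdot\Fil^iM$ for $n\ge1$. One may also cut off the
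filtrations at any $r$ with $i\le r<p-1$, with no change in the proof. Some
cutoff is necessary: without one, the identity $1/p=z_n^{-p}(z_n^p/p)$ would
put $(E^p/p)M$ in the limit.

\subsection{Higher degrees}
The hypothesis $i<p-1$ was used only to pass from \eqref{bound} to integrality.
So in any degree $i$ satisfying the torsion hypothesis, the same proof shows
that $\{\xi_n\}\mapsto\xi_0$ gives inclusions
\[
M\subseteq\uM^i(\X)\subseteq p^{-c}M,\qquad c:=\lfloor ip/(p-1)^2\rfloor .
\]

Theorem \ref{algebra} does fail for $r=p-1$. Take $\m=\s$ with its own
Frobenius, and $\xi_n:=u_n^{ep}/p$. Modulo $p$, the element
$z_n^{p-1}u_n^{ep}$ of $\s_n$ is a unit multiple of $u^{ep}$, so
$z_n^{p-1}\xi_n\in S_n$. It follows that $\{\xi_n\}\in\uM$, although
$\xi_0\notin\s$.

\end{document}
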